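\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hcentering,vcentering,total={5.9in,8.2in}]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\DIFF}{\mathrm{DIFF}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\ks}{ks}

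\title[Pseudo-isotopy obstructions via disc bundles]
{Topological pseudo-isotopy obstructions for 4-manifolds via disc bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galvin and Nonino that the
Hatcher-Wagoner obstructions extend to topological pseudo-isotopies of all
compact 4-manifolds. We lift pseudo-isotopies to a smoothable disc bundle,
built from an element of order two in $\pi_3(\TOP)$. No topological handle
decompositions or disjunction theorems are needed. We show that the resulting
invariants are natural, and that they equal those of Galvin and Nonino.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact $\CAT$ manifold, where $\CAT$ is $\DIFF$ or $\TOP$. A
\emph{pseudo-isotopy} of $M$ is a $\CAT$ automorphism of $M\times I$ which
fixes $M\times\{0\}\cup\partial M\times I$ pointwise. These form a topological
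group $\cP^{\CAT}(M)$, whose level-preserving elements are the
\emph{isotopies}.

Cerf \cite{Cerf} proved that $\cP^{\DIFF}(M)$ is connected when $M$ is simply
connected and of dimension at least five. For general fundamental groups,
Hatcher-Wagoner \cite{HW} and Igusa \cite{Igusa} found two invariants $\Sigma$
and $\Theta$ of its path components. Galvin and Nonino carried these over to
topological 4-manifolds. The purpose of this paper is to give a simpler proof
of their result \cite[Theorem 1.1]{GN}.

\begin{thm}[Topological invariants]\label{thm:main}
To every compact topological 4-manifold $X$ one can associate homomorphisms
\[
\Sigma^{\TOP}\colon \pi_0\cP^{\TOP}(X)\to \Wh_2(\pi_1X)
\]
and
\[
\Theta^{\TOP}\colon \ker\Sigma^{\TOP}\to \Wh_1(\pi_1X;\Z/2\times\pi_2X)/\chi .
\]
Both are zero on any pseudo-isotopy that is topologically isotopic to an
isotopy. For every smooth structure $\sigma$ on $X$, the forgetful map
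$u\colon\pi_0\cP^{\DIFF}(X_\sigma)\to\pi_0\cP^{\TOP}(X)$ satisfies
\[
\Sigma^{\TOP}\circ u=\Sigma
\qquad\text{and}\qquad
\Theta^{\TOP}\circ u|_{\ker\Sigma}=\Theta .
\]
\end{thm}

The target groups are described in Section~\ref{sbs:smooth}. The manifold $X$
may be non-orientable, may have boundary, and may have non-zero
Kirby-Siebenmann invariant. One pair of homomorphisms serves all smooth
structures at once.

If $X$ has no smooth structure then the last clause of the theorem is empty,
and one wants to know that the invariants still carry information. We
therefore prove two further statements. The first recovers
\cite[Proposition 1.3]{GN}.

\begin{proposition}\label{prop:naturality}
Let $i\colon Y\to X$ be an embedding of compact topological 4-manifolds, let
$F\in\cP^{\TOP}(Y)$, and let $i_*F$ be its extension by the identity. Then
$\Sigma^{\TOP}(i_*F)=i_*\Sigma^{\TOP}(F)$. If $\Sigma^{\TOP}(F)=0$, then also
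$\Theta^{\TOP}(i_*F)=i_*\Theta^{\TOP}(F)$.
\end{proposition}

\begin{proposition}\label{prop:agreement}
The homomorphisms constructed here are equal to those constructed in
\cite{GN}.
\end{proposition}

Galvin and Nonino go on to give a realisation theorem, a duality formula and
applications to homeomorphisms. We do not reprove these. By
Proposition~\ref{prop:agreement}, either definition can be used in them.

\subsection{Background}
For a smooth manifold of high dimension, Burghelea and Lashof \cite{BL74}
showed that the smooth and topological pseudo-isotopy spaces have the same
path components. Suspension, which replaces $X$ by its product with
$J=[-1,1]$, raises the dimension. Two problems remain: $X\times J^k$ need not
be smoothable, and when it is, the invariants might depend on the smoothing.

Galvin and Nonino \cite{GN}, following a sketch in \cite[Appendix 2]{BLR},
solve the first problem by taking a topological handle decomposition of
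$X\times J^2$ and compressing pseudo-isotopies into a neighbourhood of the
handles of index at most three. They solve the second by a further compression
to the handles of index at most two. Both steps depend on a topological
version of Morlet's disjunction lemma, obtained by adapting the $\PL$ proof in
\cite{BLR} with the help of Pedersen's work \cite{Pedersen}. Their invariants
have since been applied to stable isotopy of diffeomorphisms \cite{OPRW} and
of surfaces \cite{GOP}.

\subsection{Outline}
Like \cite{GN}, we raise the dimension and then apply the theorem of
Burghelea-Lashof. The difference lies in how the two problems are solved. We
solve both with one observation of Hsiang and Wall \cite{HsW}: the generator
of $\pi_3(\TOP/\OO)$ lifts to an element of order two in $\pi_3(\TOP)$.

Used as a clutching function, this element gives a disc bundle $E\to X$ whose
total space is smoothable, and which is trivial if $X$ is smoothable.
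Pseudo-isotopies lift to $E$ by the homotopy lifting property, and this
defines the invariants. Used as a bundle automorphism, the same element shows
that any two smoothings of $E$, after taking the product with a disc $D$, are
related by a homeomorphism of $E\times D$ covering the identity of $E$. Such a
homeomorphism does not change the class of a lifted pseudo-isotopy, because
lifts are unique up to isotopy. So the choice of smoothing is irrelevant.

\begin{remark}
Lifting pseudo-isotopies to a bundle is the geometric transfer of
Burghelea-Lashof \cite{BL82}; see also \cite{Hatcher}. Smoothing a manifold by
passing to the total space of a bundle over it goes back to Milnor
\cite{Milnor}. The customary choice is the normal bundle, but this is usually
non-trivial for smooth $X$, so one would have to follow $\Sigma$ and $\Theta$
through a twisted transfer. With our choice of bundle, the Cerf theory behind
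these invariants never has to be reopened.
\end{remark}

\subsection{Organisation}
Section~\ref{sec:background} states the classical results that we use.
Section~\ref{sec:definition} constructs the invariants. In
Section~\ref{sec:properties} we prove Theorem~\ref{thm:main}, and afterwards
Propositions~\ref{prop:naturality} and~\ref{prop:agreement}.

\section{Background material}\label{sec:background}

Manifolds are taken to be connected, since one can work component by
component, and corners of smooth manifolds are rounded. We often use the same
letter for a pseudo-isotopy and its path component. A codimension zero
embedding $i\colon M\to M'$ of compact manifolds induces a homomorphism
$i_*\colon\cP^{\CAT}(M)\to\cP^{\CAT}(M')$: conjugate by $i\times\Id_I$ and
extend by the identity. Isotopic embeddings induce the same map on $\pi_0$.

\subsection{Suspension}\label{sbs:suspension}
We recall the suspension
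$S^+\colon\pi_0\cP^{\CAT}(M)\to\pi_0\cP^{\CAT}(M\times J)$ of
\cite[Part I, Chapter I, \S5]{HW}. Isotope $F$ so that it is the identity near
$M\times[0,\epsilon]$ and has the form $f\times\Id$ near
$M\times[1-\epsilon,1]$. Let $b$ be a homeomorphism of the square $J\times I$,
fixed on $J\times\{0\}$, which smoothly bends the strip
$J\times[\epsilon,1-\epsilon]$ into a U with both ends in the interior of the
top edge. Then, with the coordinates ordered as $M\times J\times I$,
\begin{equation}\label{eq:suspension}
S^+F=(\Id_M\times b)\circ(F\times\Id_J)\circ(\Id_M\times b)^{-1}.
\end{equation}
The formula is the same in both categories, so $S^+$ commutes with forgetting
the smooth structure.

Topologically, the bending can be avoided by dropping the condition on
$\partial M\times I$. Let $\cQ(M)$ be the group of homeomorphisms of
$M\times I$ which fix $M\times\{0\}$ pointwise.

\begin{lem}\label{lem:free}
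The inclusion $\cP^{\TOP}(M)\subset\cQ(M)$ is an isomorphism on $\pi_0$. Under
these isomorphisms, $S^+$ becomes $F\mapsto F\times\Id_J$.
\end{lem}

\begin{proof}
Take a collar $\partial M\times[0,1]\subset M$, with
$\partial M=\partial M\times\{0\}$. Choose an isotopy of the square
$[0,1]\times I$, starting at the identity and fixed on $\{1\}\times I$, which
at time $s$ takes the bottom edge onto
$[0,1]\times\{0\}\cup\{0\}\times[0,s]$. Its product with $\Id_{\partial M}$
extends by the identity to an isotopy $\psi_s$ of $M\times I$ with
\begin{equation}\label{eq:psi}
\psi_0=\Id,\qquad
\psi_s(M\times\{0\})=M\times\{0\}\cup\partial M\times[0,s].
\end{equation}
Conjugation by $\psi_1$ is an isomorphism of topological groups
$\cQ(M)\to\cP^{\TOP}(M)$. The paths $\psi_sF\psi_s^{-1}$ in $\cQ(M)$ show that
the inclusion induces its inverse on $\pi_0$.

By the Alexander trick, $b$ is isotopic to the identity relative to
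$J\times\{0\}$. So \eqref{eq:suspension} is joined to $F\times\Id_J$ by a path
in $\cQ(M\times J)$.
\end{proof}

From now on we identify $\pi_0\cP^{\TOP}(M)$ with $\pi_0\cQ(M)$.

\subsection{The smooth invariants $\Sigma$ and $\Theta$}\label{sbs:smooth}
For a compact smooth manifold $M$ of dimension at least four,
\cite{HW,Igusa} provide homomorphisms
\[
\Sigma\colon\pi_0\cP^{\DIFF}(M)\to\Wh_2(\pi_1M),\qquad
\Theta\colon\ker\Sigma\to\Wh_1(\pi_1M;\Z/2\times\pi_2M)/\chi;
\]
see \cite{Singh} for an account in dimension four. Here $\Wh_2(\pi)$ is
Hatcher and Wagoner's quotient of $K_2(\Z[\pi])$. For a $\pi$-module $\Gamma$,
the group $\Wh_1(\pi;\Gamma)$ consists of the coinvariants of
$\Gamma[\pi]/\Gamma[1]$, where $\pi$ acts on $\Gamma$ and, by conjugation, on
itself. The last quotient is by the image of Igusa's natural homomorphism
$\chi$ from $K_3(\Z[\pi_1M])$.

We use only that the two targets are homotopy functors of $M$, and the
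following two properties.
\begin{enumerate}
\item[(H1)] $\pr_*\Sigma(S^+F)=\Sigma(F)$, where $\pr\colon M\times J\to M$ is
the projection. The same holds for $\Theta$ on $\ker\Sigma$.
\item[(H2)] $\Sigma(i_*F)=i_*\Sigma(F)$ for a smooth codimension zero
embedding $i$. The same holds for $\Theta$ on $\ker\Sigma$.
\end{enumerate}
Both belong to the smooth theory. The invariants are read off from the
critical points, and the trajectories between them, of a path of functions
$M\times I\to I$ from $\pr_I$ to $\pr_I\circ F$. These data are preserved by
suspending the path \cite[Part I, Chapter I, \S5]{HW}. They are also preserved
by transporting the path along $i$ and extending it by $\pr_I$. For
Theorem~\ref{thm:main} we need (H2) only for diffeomorphisms.

\subsection{Smoothing theory}\label{sbs:smoothing}
Let $\TOP(n)$ be the group of homeomorphisms of $\R^n$ fixing the origin, and
let $\TOP$ be the colimit of these groups. A \emph{linearisation} of a
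microbundle is a stable isomorphism to it from a vector bundle, taken up to
concordance. Equivalently, it is a homotopy class of lifts of the classifying
map from $B\TOP$ to $B\OO$. A smooth structure $\sigma$ on a manifold $W$
gives a linearisation $T(\sigma)$ of the tangent microbundle $\tau W$. If $W$
has boundary, we form $\tau W$ over the interior, which is homotopy equivalent
to $W$.

We use the following standard facts.
\begin{enumerate}
\item[(S1)] If $\dim W\geq6$, then $\sigma\mapsto T(\sigma)$ is a bijection
from isotopy classes of smooth structures on $W$ to linearisations of $\tau W$
\cite[Essay I, Theorem 4.1; Essay IV, Theorems 4.1 and 10.1]{KS}.
\item[(S2)] The linearisations of the trivial microbundle over $W$ form the
group $[W,\TOP/\OO]$. It acts transitively, by Whitney sum, on the
linearisations of any microbundle over $W$ \cite[Essay IV]{KS}. A map
$g\colon W\to\TOP(n)$ is an automorphism of the trivial bundle, and the
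resulting linearisation $[g]$ is the class of $W\to\TOP(n)\to\TOP/\OO$.
\item[(S3)] The space $\TOP/\OO$ is 2-connected, with $\pi_3=\Z/2$ and
$\pi_4=0$ \cite[Essay V, \S5]{KS}. The primary obstruction
$\ks\in H^4(-;\Z/2)$ to linearising a microbundle is additive under Whitney
sum.\footnote{Any cross terms in $\ks(\xi\oplus\eta)$ are products of classes
of degree at most three. Mod 2 cohomology in these degrees injects under the
3-connected map $B\OO\to B\TOP$, and $\ks$ is zero on vector bundles, so the
cross terms vanish.}
\item[(S4)] There is an element $\alpha\in\pi_3(\TOP)\cong\Z\oplus\Z/2$ of
order two whose image in $\pi_3(\TOP/\OO)$ is non-zero \cite[p.~341]{HsW}.
(There it is shown that $\pi_3(\TOP)\to\pi_3(\TOP/\PL)$ splits. This is the
same statement, as $\PL/\OO$ is 6-connected.)
\end{enumerate}

Our last input concerns a manifold on which a smooth structure has already
been fixed. We use it in the same form as \cite{GN} does.

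\begin{thm}[{\cite[Theorems 6.1 and 6.2]{BL74}}]\label{thm:BL}
If $W_\sigma$ is a compact smooth manifold of dimension at least six, then the
forgetful map $\pi_0\cP^{\DIFF}(W_\sigma)\to\pi_0\cP^{\TOP}(W)$ is an
isomorphism.
\end{thm}

\begin{notation}
We write $\ff_\sigma\colon\pi_0\cP^{\TOP}(W)\to\pi_0\cP^{\DIFF}(W_\sigma)$ for
the inverse isomorphism.
\end{notation}

\section{Constructing the topological obstructions}\label{sec:definition}

Call a compact topological manifold \emph{admissible} if it has dimension at
least four and is homotopy equivalent to a CW complex of dimension at most
four. Every compact 4-manifold is admissible by \cite[Theorem E]{Wall}, since
it is an ANR whose cohomology, with any local coefficients, vanishes above
degree four. Disc bundles over admissible manifolds are admissible. We define
the invariants for all admissible manifolds.

\subsection{Lifting pseudo-isotopies}
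Let $p\colon E\to M$ be a topological fibre bundle over a compact manifold,
with fibre a closed disc. A \emph{lift} of $F\in\cQ(M)$ is an element
$\widetilde F\in\cQ(E)$ such that
$(p\times\Id_I)\circ\widetilde F=F\circ(p\times\Id_I)$.

\begin{lem}\label{lem:lift}
Lifts exist, and $F\mapsto\widetilde F$ gives a well-defined homomorphism
\[
p^!\colon\pi_0\cP^{\TOP}(M)\to\pi_0\cP^{\TOP}(E)
\]
with the following properties.
\begin{enumerate}
\item[(a)] If $h\colon E\to E'$ is an isomorphism of bundles covering $\Id_M$,
then $h_*\circ p^!=(p')^!$.
\item[(b)] For the trivial bundle $M\times J^k\to M$ we have $p^!=(S^+)^k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in M\times I$, let $E_z$ be the fibre of $p\times\Id_I$ over $z$. The
spaces of homeomorphisms $E_z\to E_{F(z)}$ form a fibre bundle over
$M\times I$. A lift of $F$ is a section of this bundle which equals the
identity over $M\times\{0\}$, so one exists by the homotopy lifting property.

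A path $F_s$ in $\cQ(M)$ gives such a bundle over $M\times I\times[0,1]$. Any
lifts of $F_0$ and $F_1$, together with the identity over
$M\times\{0\}\times[0,1]$, give a section over the product of $M$ with three
sides of the square $I\times[0,1]$. The homotopy lifting property extends it
over $M\times I\times[0,1]$. This is a path in $\cQ(E)$ between the two lifts,
so $p^!$ is well defined.

Now $\widetilde F\widetilde G$ is a lift of $FG$, so $p^!$ is a homomorphism.
The conjugate of $\widetilde F$ by $h\times\Id_I$ is a lift of $F$ to $E'$,
which proves (a). Finally, $F\times\Id_{J^k}$ is a lift of $F$ to the trivial
bundle, so (b) follows from Lemma~\ref{lem:free}.
\end{proof}

\subsection{A smoothable disc bundle}
For $n$ large, the element $\alpha$ of (S4) comes from an element of order two
in $\pi_3(\TOP(n))$. A representative then extends to a map
\[
\mu\colon K=S^3\cup_2e^4\to\TOP(n).
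\]
We fix $n$ and $\mu$ for the rest of the paper. Let $L=S^4\cup_2e^5$ be the
suspension of $K$, and let $\zeta$ be the $\R^n$-bundle over $L$ with
clutching function $\mu$.

\begin{lem}\label{lem:moore}
Let $M$ be admissible.
\begin{enumerate}
\item[(a)] Every element of $[M,\TOP/\OO]$ equals $[g]$ for some
$g\colon M\to\TOP(n)$.
\item[(b)] The map $[M,L]\to H^4(M;\Z/2)$, $c\mapsto\ks(c^*\zeta)$, is a
bijection.
\end{enumerate}
\end{lem}

\begin{proof}
The composite $K\to\TOP(n)\to\TOP/\OO$ is a map of 2-connected spaces which is
an isomorphism on $\pi_3=\Z/2$. Since $\pi_4(\TOP/\OO)=0$, it is 4-connected.

The value of $\ks(\zeta)$ on $S^4\subset L$ is the image of $\alpha$ in
$\pi_3(\TOP/\OO)$. Hence $\ks(\zeta)\colon L\to K(\Z/2,4)$ is a map of
3-connected spaces which is an isomorphism on $\pi_4$, and so it is
5-connected.

Both claims follow, because $M$ has the homotopy type of a complex of
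dimension at most four.
\end{proof}

Let $D\subset\R^{n+1}$ be the unit disc, which we also regard as $J^{n+1}$
with its corners rounded. Identify $\partial D$ with $\R^n\cup\{\infty\}$ by
stereographic projection. Then $\TOP(n)$ acts on $\partial D$, and it acts on
$D$ by coning:
\[
g\cdot(rx)=r\,g(x)\qquad(x\in\partial D,\ 0\leq r\leq1).
\]
The coordinates $(x,r)$ give a smooth chart $\R^n\times(0,1)\subset D$ in
which $g$ acts as $g\times\Id$. The point $o=(0,\tfrac12)$ of this chart is
fixed by the action.

\begin{con}\label{con:bundle}
Let $M$ be admissible. By Lemma~\ref{lem:moore}(b) there is a map
$c\colon M\to L$, unique up to homotopy, with $\ks(c^*\zeta)=\ks(\tau M)$. Let
$p\colon E_M\to M$ be the bundle with fibre $D$ associated to $c^*\zeta$. It
is well defined up to isomorphism over $M$, and it is trivial if
$\ks(\tau M)=0$.
\end{con}

\begin{lem}\label{lem:smoothable}
The manifold $E_M$ admits a smooth structure.
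\end{lem}

\begin{proof}
The point $o$ defines a section $M\to E_M$, which is a homotopy equivalence.
Along it, $\tau E_M$ is stably isomorphic to $\tau M\oplus c^*\zeta$, and
\[
\ks(\tau M\oplus c^*\zeta)=2\ks(\tau M)=0.
\]
Over a complex of dimension at most four there is no further obstruction to a
linearisation. As $\dim E_M\geq6$, we can apply (S1).
\end{proof}

\subsection{Definition of $\Sigma^{\TOP}$ and $\Theta^{\TOP}$}

\begin{definition}\label{def:invariants}
Let $M$ be admissible and choose a smooth structure $\sigma$ on $E_M$. Set
\[
\Sigma^{\TOP}=p_*\circ\Sigma\circ\ff_\sigma\circ p^!
\colon\pi_0\cP^{\TOP}(M)\to\Wh_2(\pi_1M).
\]
Since $p$ is a homotopy equivalence, $\ff_\sigma\circ p^!$ takes
$\ker\Sigma^{\TOP}$ into $\ker\Sigma$. So we may set
\[
\Theta^{\TOP}=p_*\circ\Theta\circ\ff_\sigma\circ p^!
\colon\ker\Sigma^{\TOP}\to\Wh_1(\pi_1M;\Z/2\times\pi_2M)/\chi.
\]
\end{definition}

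We show next that the choice of $\sigma$ plays no role.

\section{Properties of the topological obstructions}\label{sec:properties}

\subsection{Independence of the smooth structure}
In this subsection $W$ is an admissible manifold of dimension at least six,
and $\sigma,\sigma'$ are smooth structures on $W$. We write $\sigma\times D$
for the product structure on $W\times D$, and $\pr\colon W\times D\to W$ for
the projection.

\begin{lem}\label{lem:gauge}
There is a homeomorphism $h$ of $W\times D$, with $\pr\circ h=\pr$, which is
isotopic to a diffeomorphism $d\colon W_\sigma\times D\to W_{\sigma'}\times D$.
\end{lem}

\begin{proof}
By (S2) and Lemma~\ref{lem:moore}(a), there is a map $g\colon W\to\TOP(n)$
with $T(\sigma')=T(\sigma)\oplus[g]$. Define $h(w,z)=(w,g(w)\cdot z)$. By
(S1), it suffices to show that the smooth structures $h_*(\sigma\times D)$ and
$\sigma'\times D$ have the same linearisation. We can check this over the
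deformation retract $W\times\{o\}$, which $h$ fixes pointwise.

Over $W\times\{o\}$, the tangent microbundle of $W\times D$ is
$\tau W\oplus\varepsilon^n\oplus\varepsilon^1$, where $\varepsilon^k$ is the
trivial bundle of rank $k$. Its fibre over $w$ consists of the points
$(w',x,r)\in W\times\R^n\times(0,1)$ near $(w,o)$. The linearisation of
$h_*(\sigma\times D)$ is that of $\sigma\times D$ followed by the automorphism
induced by $h$, which is
\[
(w;\,w',x,r)\longmapsto(w;\,w',g(w')x,r).
\]
Choose a Riemannian metric on $W_\sigma$. For $w'$ near $w$, let
$\gamma_t(w,w')$ be the short geodesic from $w'$ to $w$. Replacing $g(w')$ by
$g(\gamma_t(w,w'))$ deforms this automorphism, through microbundle
automorphisms, to $\Id\oplus g\oplus\Id$. So the linearisation of
$h_*(\sigma\times D)$ restricts to $T(\sigma)\oplus[g]=T(\sigma')$, as does
that of $\sigma'\times D$.
\end{proof}

\begin{lem}\label{lem:independence}
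We have $\Sigma\circ\ff_\sigma=\Sigma\circ\ff_{\sigma'}$. On the kernel of
this map, $\Theta\circ\ff_\sigma=\Theta\circ\ff_{\sigma'}$.
\end{lem}

\begin{proof}
Let $G\in\pi_0\cP^{\TOP}(W)$, write $S=(S^+)^{n+1}$, and take $h$ and $d$ from
Lemma~\ref{lem:gauge}. By Lemma~\ref{lem:lift}(a) and (b),
\[
d_*(SG)=h_*(SG)=h_*(\pr^!G)=\pr^!G=SG
\quad\text{in }\pi_0\cP^{\TOP}(W\times D).
\]
So the elements $d_*(S\ff_\sigma G)$ and $S\ff_{\sigma'}G$ of
$\pi_0\cP^{\DIFF}(W_{\sigma'}\times D)$ have the same underlying topological
class. By Theorem~\ref{thm:BL} they are equal. Using (H1), (H2) and the
homotopy $\pr\circ d\simeq\pr\circ h=\pr$, we obtain
\[
\Sigma(\ff_{\sigma'}G)
=\pr_*\Sigma(S\ff_{\sigma'}G)
=\pr_*d_*\Sigma(S\ff_\sigma G)
=\pr_*\Sigma(S\ff_\sigma G)
=\Sigma(\ff_\sigma G).
\]
If this element is zero, then all the smooth classes in this line lie in
$\ker\Sigma$, and the same equalities hold with $\Theta$ in place of $\Sigma$.
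\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We prove the theorem for every admissible manifold $M$.

\begin{proof}
Lemma~\ref{lem:independence}, with $W=E_M$, shows that
Definition~\ref{def:invariants} does not depend on $\sigma$. Another choice of
$c$ in Construction~\ref{con:bundle} gives an isomorphic bundle. Transporting
$\sigma$ along the isomorphism, we get the same invariants by
Lemma~\ref{lem:lift}(a) and (H2). Thus $\Sigma^{\TOP}$ and $\Theta^{\TOP}$
depend only on the topological manifold $M$.

Each map in Definition~\ref{def:invariants} is a homomorphism. An isotopy
$(x,t)\mapsto(f_t(x),t)$ is joined to the identity by the path
$(x,t)\mapsto(f_{st}(x),t)$, $s\in[0,1]$. So both invariants vanish on its
path component.

Finally, suppose that $M$ has a smooth structure $\sigma$, and let
$F\in\pi_0\cP^{\DIFF}(M_\sigma)$. Then $\ks(\tau M)=0$, so we may compute with
$E_M=M\times D$ and the smooth structure $\sigma\times D$. By
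Lemma~\ref{lem:lift}(b),
\[
\ff_{\sigma\times D}\,p^!(uF)=\ff_{\sigma\times D}\,(S^+)^{n+1}(uF)
=(S^+)^{n+1}F.
\]
Now (H1) gives $\Sigma^{\TOP}(uF)=\Sigma(F)$, and it gives
$\Theta^{\TOP}(uF)=\Theta(F)$ when $\Sigma(F)=0$.
\end{proof}

\subsection{Naturality}
We prove Proposition~\ref{prop:naturality} for any codimension zero embedding
$i\colon Y\to X$ of admissible manifolds.

\begin{proof}[Proof of Proposition~\ref{prop:naturality}]
Since $\ks(\tau Y)=i^*\ks(\tau X)$, we may take $E_Y$ to be the restriction of
$E_X$ to $Y$. Let $j\colon E_Y\to E_X$ be the inclusion, and write $p$ for
both projections.

We first show that $p^!i_*F=j_*p^!F$. By \eqref{eq:psi}, the pair
$(Y\times I,\,Y\times\{0\}\cup\partial Y\times I)$ is homeomorphic to
$(Y\times I,\,Y\times\{0\})$. So, as in the proof of Lemma~\ref{lem:lift}, $F$
has a lift $\widetilde F$ which is also the identity over $\partial Y\times I$.
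Its extension by the identity, $\widetilde F'$, is a lift of $i_*F$.

Form the isotopy $\psi_s$ of \eqref{eq:psi} for the disc $D$, using a radial
collar. It commutes with the action of $\TOP(n)$ on $D\times I$. Hence it
defines an isotopy $\Psi_s$ of $E_X\times I$ which preserves each fibre of the
projection to $X$. Conjugation by $\Psi_s$ deforms $\widetilde F$, within
$\cQ(E_Y)$, to a homeomorphism $G$. This is the identity over $\partial Y$,
and on the subset $D\times\{0\}\cup\partial D\times I$ of each fibre, so
$G\in\cP^{\TOP}(E_Y)$. The same conjugation deforms $\widetilde F'$ to $j_*G$
within $\cQ(E_X)$. Thus $p^!i_*F=j_*p^!F$.

Next, choose a smooth structure $\sigma$ on $E_X$. By (S1) there is a smooth
structure $\rho$ on $E_Y$ with $T(\rho)=j^*T(\sigma)$. By (S1) again, $\rho$
and $\sigma$ are isotopic on the interior of $E_Y$. Shrinking $E_Y$ into its
interior along a smooth collar and then applying this isotopy, we isotope $j$
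to a smooth embedding $j'\colon(E_Y)_\rho\to(E_X)_\sigma$. Therefore
\[
\ff_\sigma\,p^!i_*F=\ff_\sigma\,j'_*p^!F=j'_*\,\ff_\rho\,p^!F.
\]
Both formulae now follow from (H2), since $p\circ j'\simeq i\circ p$.
\end{proof}

\subsection{Comparison with the invariants of Galvin and Nonino}

\begin{proof}[Proof of Proposition~\ref{prop:agreement}]
We first check that our invariants are unchanged by suspension. For admissible
$M$ we may take $E_{M\times J}=E_M\times J$, with a product smooth structure.
If $\widetilde F$ is a lift of $F$, then $\widetilde F\times\Id_J$ is a lift
of $F\times\Id_J$. So $p^!$ commutes with $S^+$ by Lemma~\ref{lem:free}, and
(H1) gives
\[
\pr_*\Sigma^{\TOP}(S^+F)=\Sigma^{\TOP}(F),
\]
and likewise for $\Theta^{\TOP}$.

Now let $X$ be a compact 4-manifold and let $F\in\pi_0\cP^{\TOP}(X)$. The
definition in \cite[Section 3]{GN} uses a smoothed neighbourhood
$i\colon N\to X\times J^2$ of the handles of index at most three, and a class
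$G\in\pi_0\cP^{\DIFF}(N)$ with $i_*(uG)=S^+S^+F$. The invariants of $F$ are
defined there to be $\Sigma(G)$ and $\Theta(G)$, with the targets for $N$ and
$X$ identified by $\pr_*i_*$.

The manifold $N$ is admissible. Applying invariance under suspension,
naturality and Theorem~\ref{thm:main} in turn, we find
\[
\Sigma^{\TOP}(F)=\pr_*\Sigma^{\TOP}(S^+S^+F)
=\pr_*i_*\Sigma^{\TOP}(uG)=\pr_*i_*\Sigma(G).
\]
So the two versions of $\Sigma^{\TOP}$ agree. On their common kernel, the same
equalities hold with $\Theta$ in place of $\Sigma$.
\end{proof}

\end{document}
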